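\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\mypar}[1]{\smallskip\noindent{\bfseries #1.}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Optimal Morphs of Simple Polygons\\ are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Alamdari et al.~\cite{A} showed that $O(n)$ linear morphs suffice to morph between two equivalent planar straight-line drawings, and Van Goethem, Speckmann, and Verbeek~\cite{GSV} obtained the same bound for orthogonal drawings. These bounds are optimal in the worst case, but a given pair of drawings may need far fewer linear morphs. In this paper we determine the complexity of finding the minimum for straight-line drawings. We prove that deciding whether two linear morphs suffice is $\ER$-complete, even for two simple polygons or two drawings of a path. Moreover, the intermediate drawing of an optimal morph can require $2^{n^{\Omega(1)}}$ bits, on inputs where one additional linear morph brings this number down to a polynomial.

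Our technique also applies to the orthogonal setting. There we prove that deciding whether two linear morphs suffice is NP-hard for drawings of a forest, no matter how many bends the morph may introduce.
\end{abstract}

\section{Introduction}

The study of planarity-preserving morphs goes back to Cairns~\cite{C}, who treated triangulations in 1944, and to Thomassen~\cite{T}, who treated all planar straight-line drawings in 1983. Their morphs consist of exponentially many steps. The standard measure for a morph has since become its number of \emph{linear morphs}, in each of which all vertices move at constant velocity. Alamdari et al.~\cite{A} proved that $O(n)$ linear morphs always suffice for a graph with $n$ vertices, and that a spiraling path needs $\Omega(n)$ of them. Klemz~\cite{K} computes such a morph in $O(n^2\log n)$ time. For orthogonal drawings Biedl et al.~\cite{BLPS} gave a bound of $O(n^2)$, which Van Goethem and Verbeek~\cite{GV} reduced to $O(n)$ for connected graphs. Van Goethem, Speckmann, and Verbeek~\cite{GSV} extended this to disconnected graphs. They also adapt to the input: drawings that differ by spirality $s$ are morphed with $s+1$ linear morphs.

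In this paper we ask for a morph that is optimal for the \emph{given} pair of drawings. One can test in polynomial time whether a single linear morph suffices. To our knowledge no hardness result was known for any larger number. The closest results concern the existence of a morph under additional restrictions. Biedl, Lubiw, and Spriggs~\cite{BLS} showed that existence is NP-hard to decide if edge directions must be preserved. Firman et al.~\cite{F} showed the same if the morph must avoid point obstacles, and they ask what happens when the number of linear morphs is bounded.

We show that two linear morphs already make the problem complete for the existential theory of the reals, without any obstacles and for the simplest connected graphs: cycles and paths. In particular, the minimum number of linear morphs is NP-hard to compute, and the decision problem is not in NP unless $\mathrm{NP}=\ER$. For the orthogonal setting of~\cite{GSV} we prove NP-hardness. Our results do not cover triangulations, a fixed number $k\ge3$ of linear morphs, or orthogonal drawings of connected graphs.

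\mypar{Paper Outline}
A linear morph turns the vector between two vertices by less than $\pi$. This fact underlies the lower bound of~\cite{A}, and spirality~\cite{GSV,GV} measures the same kind of turning. We use it in the borderline case: if a vector must turn by at least $\pi$ in two linear morphs, then in the middle drawing it lies in a prescribed open half-plane. This is an exact linear inequality. In Section~\ref{sec:prelim} we describe systems of such inequalities as \emph{networks} of \emph{bars}, and in Section~\ref{sec:network} we express more general linear inequalities by networks. In Section~\ref{sec:polygon} we wrap a single polygon around a network such that the middle drawing must satisfy every bar. In Section~\ref{sec:straight} we add a non-linear gadget and prove $\ER$-completeness. Section~\ref{sec:orth} treats orthogonal drawings. Two geometric verifications are only sketched in the main text; their full proofs are in the appendix.

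\section{Preliminaries}\label{sec:prelim}

\mypar{Drawings and morphs}
The input consists of two planar drawings $\Gamma_I$ and $\Gamma_O$ of a graph $G$, with rational coordinates. Until Section~\ref{sec:orth} all drawings are straight-line drawings. The \emph{linear morph} from $\Gamma$ to $\Gamma'$ places each vertex $v$ at $(1-t)\Gamma(v)+t\Gamma'(v)$ at time $t\in[0,1]$. It \emph{maintains planarity} if all these drawings are planar. This property is unaffected if $\Gamma$ or $\Gamma'$ is translated or scaled by a positive factor. A \emph{$k$-morph} is a sequence of $k$ linear morphs from $\Gamma_I$ to $\Gamma_O$ that maintain planarity. A 2-morph is determined by its \emph{middle drawing}.

\mypar{Rotation}
Let $a$ and $b$ be distinct points of $G$, either vertices or points on edges. Their \emph{rotation} in a planar morph is the total signed angle by which $b-a$ turns.

\begin{lemma}\label{lem:rot}
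(i) In a linear morph that maintains planarity, the rotation of two vertices lies in $(-\pi,\pi)$.
(ii) Consider two planar morphs from $\Gamma_I$ to $\Gamma_O$ and two, possibly equal, components $C$ and $C'$ of $G$. The rotations of $a$ and $b$ in the two morphs differ by a multiple of $2\pi$ that is the same for all distinct $a\in C$ and $b\in C'$.
\end{lemma}
\begin{proof}
For (i), the vector moves along a segment that avoids the origin. For (ii), the difference lies in $2\pi\mathbb Z$ and is continuous and symmetric in $a$ and $b$. This suffices if $C\ne C'$. If $C=C'$, then we can slide $a$ and $b$ towards each other until they lie on one edge, and we can slide such a pair onto any adjacent edge.
\end{proof}

\mypar{Order types}
The class $\ER\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. Let $\chi(i,j,k)\in\{-1,1\}$ be given for all $1\le i<j<k\le m$. A \emph{realization} of $\chi$ consists of points $(x_i,y_i)$ with $x_1<\dots<x_m$ in which every triple $i<j<k$ has orientation $\chi(i,j,k)$. Deciding whether a realization exists is $\ER$-hard~\cite{Mn,S}; see also~\cite{Ma}. (The problem is often stated without the $x$-order. To fix it, send a vertex of the convex hull to infinity.) Goodman, Pollack, and Sturmfels~\cite{GPS} showed that for some realizable $\chi$ every integer realization has a coordinate with $2^{\Omega(m)}$ bits.

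\mypar{Networks}
A \emph{network} consists of nodes and bars. Every \emph{node} $v$ has a fixed \emph{site} $P_v\in\mathbb Q^2$, and several nodes may share a site. A \emph{placement} $X$ assigns a point $X_v\in\mathbb R^2$ to every node. Let
\[R_{vw}(X)=R_{wv}(X)=\det(P_w-P_v,\;X_w-X_v).\]
A \emph{bar} is a segment $P_vP_w$, directed from its \emph{tail} $v$ to its \emph{head} $w$, together with a \emph{sign} $\sigma=\pm1$. Its \emph{form} is $\sigma R_{vw}$. A placement \emph{satisfies} the bar if the form is positive and \emph{violates} it otherwise. All forms vanish at $P$, so $X$ and $P+\varepsilon X$ satisfy the same bars for every $\varepsilon>0$.

Let $d=P_w-P_v$, let $J$ be the counterclockwise quarter turn, and let $\nu=-\sigma Jd$. Then the bar is satisfied if and only if
\[\nu\cdot(X_v-X_w)>0.\]
At its tail the bar has \emph{direction} $d$ and \emph{push} $\nu$. At its head it has direction $-d$ and push $-\nu$. Up to a quarter turn of $X$, bars are strict versions of the struts and cables of infinitesimal rigidity theory; see for example~\cite{RSS}.

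\mypar{Refinement}
Let $L$ be a linear form in the positions of some nodes, and let $L_1,\dots,L_k$ be linear forms that may also involve new nodes. They \emph{refine} $L$ if $L$ is a combination of them with positive coefficients and if, for any positions of the old nodes, we can place the new nodes such that $L_1,\dots,L_{k-1}$ take any prescribed values. In that case:
\begin{description}
\item[(R1)] if all $L_i$ are positive, then so is $L$;
\item[(R2)] a placement with $L>0$ extends to one in which all $L_i>0$;
\item[(R3)] a placement with $L\le0$ extends to one in which all $L_i\le0$.
\end{description}
These properties persist if we refine several forms or refine repeatedly, each time with new nodes. We say that a network refines a list of forms if the forms of its bars arise in this way. An extension as in (R3) can be computed by linear programming.

\section{From inequalities to networks}\label{sec:network}

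Let $V$ be a set of nodes with sites $(\alpha_v,0)$, where $0<\alpha_v<1$. We add two \emph{anchors} $o$ and $o'$ with sites $(0,0)$ and $(1,0)$. For every node $v$ with a site on the $x$-axis we define two affine functions of $\beta$:
\[f_v(\beta)=(1,\alpha_v-\beta)\cdot X_v,\qquad h_v=f_v-(1-\alpha_v)f_o-\alpha_vf_{o'}.\]
By choosing $X_v$ for a node other than an anchor we can make $h_v$ any affine function. A \emph{term} is a linear form $\gamma h_v(\beta)$ with rational $\beta$ and $\gamma\ne0$.

\begin{lemma}\label{lem:rows}
Consider a list of non-empty sums of terms on $V$, in which every node of $V$ occurs and no value $\beta$ occurs twice. In polynomial time we can compute a network that refines these sums and has the following properties.
\begin{enumerate}
\item The new nodes have distinct new sites on the lines $y=0$ and $y=1$. Every bar connects these lines, the union of the bars is connected, and the bars at a site have distinct directions.
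\item Positive bars are directed upwards and negative bars downwards. Hence the push of a bar points to the right at its tail and to the left at its head.
\item The bars at $v\in V$ correspond to its terms: $\gamma h_v(\beta)$ yields a bar between $v$ and the site $(\beta,1)$ that has the sign of $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a sum starts with $\gamma_1h_{v_1}(\beta_1)+\gamma_2h_{v_2}(\beta_2)$. We add a node $v$ at a new site $(\alpha,0)$ with $0<\alpha<1$, and set $\kappa_1=\alpha_{v_1}/\alpha$ and $\kappa_2=(1-\alpha_{v_2})/(1-\alpha)$. We refine the sum by the two forms
\[\gamma_i\bigl(h_{v_i}(\beta_i)-\kappa_ih_v(\beta_i)\bigr),\qquad i=1,2,\]
and a shorter sum, in which the first two terms are replaced by
\[\kappa_1\gamma_1h_v(\beta_1)+\kappa_2\gamma_2h_v(\beta_2)=\gamma_3h_v(\beta_3).\]
Here $\gamma_3=\kappa_1\gamma_1+\kappa_2\gamma_2$ and $\gamma_3\beta_3=\kappa_1\gamma_1\beta_1+\kappa_2\gamma_2\beta_2$. This is a refinement because $\beta_1\neq\beta_2$. The ratio $\kappa_1/\kappa_2$ is strictly monotone in $\alpha$. Hence $\gamma_3=0$ for at most one $\alpha$, and $\beta_3$ is an injective function of $\alpha$. We can therefore choose $\alpha$ with a polynomial denominator such that $\beta_3$ is a new value. We repeat this until a single term remains. The bit sizes of $\gamma_3$ and $\gamma_3\beta_3$ grow additively.

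Now every form can be written as $\sum_{i=1}^3\lambda_if_{v_i}(\beta)$ for three nodes with distinct sites, where all $\lambda_i\neq0$ and $\sum\lambda_i=\sum\lambda_i\alpha_{v_i}=0$. Indeed, $o'$ cancels from the first form above, $o$ cancels from the second, and a single term involves its node and both anchors. Different forms have different values $\beta$.

For each form we add a node $w$ with site $(\beta,1)$. We have
\[R_{v_iw}=f_{v_i}(\beta)-(1,\alpha_{v_i}-\beta)\cdot X_w.\]
Thus $\sum\lambda_iR_{v_iw}$ equals the form, and we can prescribe two of the three summands by choosing $X_w$. So three bars with the signs of the $\lambda_i$ refine the form. We direct them as stated. A bar of sign $\sigma$ has push $\sigma(1,\alpha_{v_i}-\beta)$ at its lower end. Finally, every node on the line $y=1$ is adjacent to an anchor, and some are adjacent to both.
\end{proof}

Next we simplify the way in which the bars cross.

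\begin{lemma}\label{lem:layout}
In polynomial time we can refine the network of Lemma~\ref{lem:rows} such that the union of the bars remains connected and the following holds.
\begin{enumerate}
\item At every old node the bars keep their directions and signs, and they remain outgoing or incoming.
\item Every new node has its own site, two or three bars, and both outgoing and incoming bars. If it has two outgoing or two incoming bars, then these have the same sign and are not parallel.
\item No bar passes through a site, and each bar crosses at most one other bar. Any two faces of the arrangement are joined by a curve that meets only uncrossed bars.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P_a$ lies in the interior of the segment $P_vP_w$, then $R_{vw}$ is a positive combination of $R_{va}$ and $R_{aw}$. So subdividing a bar is a refinement. We subdivide each bar $vw$ by two nodes $a_1$ and $a_2$ so close to its ends that the outer pieces of all bars are disjoint, except at common sites.

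We replace the inner piece $a_1a_2$ by a \emph{kite}. Let $c_1$ and $c_2$ be new nodes with sites on opposite sides of the piece and close to its midpoint. The four sites have an affine dependency $\lambda$ that is positive on $a_1,a_2$ and negative on $c_1,c_2$. We use the well-known self-stress on four points (see~\cite{RSS}): the sum of $\lambda_u\lambda_{u'}R_{uu'}$ over all six pairs is zero, since $X_u$ contributes $\lambda_u\det(\sum_{u'}\lambda_{u'}(P_u-P_{u'}),X_u)=0$. Hence $\sigma R_{a_1a_2}$ is a positive combination of the four forms $\sigma R_{a_ic_j}$ and the form $-\sigma R_{c_1c_2}$. The first four can be prescribed by placing $c_1$ and $c_2$, so this is a refinement. We direct the bars as
\[v\to a_1,\quad a_2\to w,\quad c_1\to a_1,\quad c_1\to a_2,\quad a_1\to c_2,\quad a_2\to c_2,\quad c_2\to c_1,\]
which gives the second property.

We choose the sites of the nodes $c_j$ one at a time, avoiding all lines through two existing sites or crossings. Then no bar passes through a site and no three bars cross in one point. Finally we subdivide every edge of the resulting arrangement twice.
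\end{proof}

\section{Enforcing bars with a polygon}\label{sec:polygon}

In this section we fix a network as in Lemma~\ref{lem:layout}, and two rational placements $I$ and $O$ that violate all its bars. The nodes become vertices of a cycle $G$ and stay close to their sites. For each bar a further vertex, its \emph{probe}, travels along the bar. The probe starts just behind the tail, passes the tail on one side and the head on the other side, and stops just beyond the head.

\subsection{Patterns}

A \emph{pattern} describes $G$ near a site. It is a planar straight-line drawing with a constant number of vertices, namely the nodes of the site and some \emph{feet}. Some of its edges are rays that start at feet. In this section and the next, each component of a pattern is a path that starts and ends with a ray. Each site has an initial pattern $\Pi_I$ and a final pattern $\Pi_O$, whose nodes lie as in $I$ and $O$. All patterns of a site have the same graph and the same ray directions, and no ray has the direction of a bar at the site.

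In $\Pi_I$ consider for each outgoing bar the \emph{flight ray} that starts at its tail and has its direction. We require that $\Pi_I$ is \emph{clear}:
\begin{description}
\item[(C1)] a flight ray meets the pattern only in its own node, and flight rays of different nodes are disjoint;
\item[(C2)] every edge of a node, as a vector pointing away from the node, has a positive inner product with the push of each outgoing bar of the node;
\item[(C3)] all outgoing bars of a node have the same sign.
\end{description}
We require the same for $\Pi_O$ and the incoming bars, with their directions and pushes at the head. A placement $X$ is \emph{admissible} if each site has a pattern $\Pi_M$ with its nodes as in $X$, such that the linear morphs from $\Pi_I$ and from $\Pi_O$ to $\Pi_M$ maintain planarity.

A \emph{fork} with direction $s$ consists of a node at the origin, adjacent to two feet $F$ and $F'$ with $\det(F,F')>0$ and $\det(s,F'-F)>0$, and of a ray with direction $s$ at each foot. A fork is planar. To see this, let $s$ point down, so that $F$ is to the left of $F'$. If both feet lie on the same side of the node, then the edge to the farther foot passes above the nearer foot. In the other cases the two halves are separated by the vertical line through the node. The \emph{thin} fork has the feet $s-\varepsilon Js$ and $s+\varepsilon Js$. For small $\varepsilon>0$ the linear morph from a given fork to the thin fork consists of forks: the second inequality is linear, and the mixed term of the first is $\det(s,F'-F)+O(\varepsilon)$.

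\begin{lemma}\label{lem:fork}
For a site with a single node there are clear forks $\Pi_I$ and $\Pi_O$. They impose no condition on admissibility.
\end{lemma}
\begin{proof}
Admissibility follows by taking a thin fork as $\Pi_M$. Condition (C3) holds by Lemmata~\ref{lem:rows} and~\ref{lem:layout}.

Let $a\ne0$ be a vector that is not a negative multiple of $s$. There is a fork whose feet are arbitrarily close in direction to $a$. We take the feet $(a,2a+\varepsilon Ja)$ if $\det(s,a)>0$, the feet $(2a-\varepsilon Ja,a)$ if $\det(s,a)<0$, and a thin fork otherwise. This fork is clear if $a$ has a positive inner product with the relevant pushes and the cone spanned by $a$ and $s$ contains none of the relevant directions.

For a node of Lemma~\ref{lem:rows} we let $s$ be vertical, pointing away from the strip $0\le y\le1$. We take $a=(1,0)$ for $\Pi_I$ and $a=(-1,0)$ for $\Pi_O$.

At any other node the outgoing or the incoming bars consist of a single bar, say with direction $d$ and push $\nu$ at this node. The other group has one push or two independent pushes. We choose $s$ parallel to no bar and with a positive inner product with those pushes, and take $a=s$ for that group. For the single bar we take $a=s$ if $\nu\cdot s>0$, and $a=-d-s$ otherwise. In the latter case $\nu\cdot a>0$, and the cone spanned by $a$ and $s$ contains $-d$ and hence not $d$.
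\end{proof}

\subsection{The polygon}

We choose a \emph{base} $b$ in the interior of each bar. It splits the bar into a \emph{first half}, which contains the tail, and a \emph{second half}. If two bars cross, then we choose their bases such that the crossing lies on the first half of one and on the second half of the other. So no two first halves cross, and no two second halves cross.

Through each base we draw a short segment perpendicular to the bar and call its two ends \emph{ports}. For each site $P$ and each direction $s$ of a ray in its patterns, we draw a short segment from $P$ to $P+Hs$. We connect $P+Hs$ to one port for each ray with direction $s$. These ports lie close to $P+2Hs$, on the line through that point perpendicular to $s$. We call all these segments \emph{stalks}. They are so short that they meet each other and the bars only where described.

The graph $G$ contains two kinds of \emph{moving paths}, each of which connects two ports. First, we take the paths of the patterns. We cut each ray with direction $s$ at the line through $P+Hs$ perpendicular to $s$, and connect the cut points to their ports in order. Second, for each bar we take a path with three inner vertices $g^-,g,g^+$ between the ports of its base. Here $g$ is the probe, and $g^\pm$ is adjacent to the port on side $\pm\nu$.

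\begin{lemma}\label{lem:cycle}
After subdividing some uncrossed bars, we can join the ports in polynomial time by disjoint polylines that avoid the bars and stalks and that form a single cycle together with the moving paths.
\end{lemma}
\begin{proof}
The number of ports is even. Subdividing an uncrossed bar adds a base, with one port on either side, and a fork, with two ports in one face. It is a refinement, so $I$ and $O$ extend to the new node. Take a spanning tree of the faces in which adjacent faces share an uncrossed bar. Working inwards from its leaves, we can make the number of ports in every face even.

The union of the bars and stalks is connected, so on the sphere its faces are disks. In each disk we match the ports by disjoint arcs. This yields a set of cycles. If arcs of different cycles occur in one disk, then two such arcs bound a common region of that disk. Reconnecting them through this region merges the two cycles. Eventually each face is visited by only one cycle. Adjacent faces share a moving path, so only one cycle remains. We draw each arc through a triangulation of its face, crossing each diagonal at most once.
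\end{proof}

The ports and these polylines are \emph{stationary}: they are the same in all drawings that we construct. All data fixed so far have polynomial bit size, so all distances and angles that we derive from them are bounded from below by $2^{-\mathrm{poly}}$. From now on asymptotic notation hides factors that depend on these data. We choose a sufficiently small $\eta>0$, still of polynomial bit size, and set $\delta=\eta^2$.

By (C2) and (C3) the directions of the outgoing bars of a node lie in an open half-plane. We can hence number these bars such that $\nu_e\cdot d_{e'}>0$ whenever $e$ precedes $e'$. For the $j$-th of them we set $r_e=\delta\eta^{2j}$. In the same way we define $r'_e$ from the incoming bars of the head of $e$.

In $\Gamma_I$ we place the copy $P+\delta\Pi_I$ at each site $P$, and in $\Gamma_O$ the copy $P+\delta\Pi_O$. For an admissible placement $X$ we define drawings $\Gamma_M$, which use the copies $P+\varepsilon\Pi_M$. Here $\varepsilon>0$ is the same for all sites and so small that all nodes and feet are within distance $\delta$ of their sites. For a bar $e$ with tail $v$, head $w$, base $b$, and with direction $d$ and push $\nu$ at $v$, we use the following positions, where $\theta_e=O(\delta)$ is still to be chosen.
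\[
\begin{array}{c|c|c|c}
&\Gamma_I&\Gamma_M&\Gamma_O\\\hline
g&\ \Gamma_I(v)-r_ed\ &\ b+\theta_e\nu\ &\ \Gamma_O(w)+r'_ed\ \\
g^-&b-2\eta\nu&b-\eta\nu&b+\eta\nu\\
g^+&b-\eta\nu&b+\eta\nu&b+2\eta\nu
\end{array}
\]

\subsection{Two or three linear morphs}

\begin{lemma}\label{lem:step}
If $\nu\cdot(\Gamma_M(v)-\Gamma_M(g))>0$ for every bar, then the linear morph from $\Gamma_I$ to $\Gamma_M$ maintains planarity. If $\nu\cdot(\Gamma_M(g)-\Gamma_M(w))>0$ for every bar, then so does the linear morph from $\Gamma_M$ to $\Gamma_O$.
\end{lemma}
\begin{proof}
\emph{(Sketch)} The two edges of a probe stay close to the first half of its bar, so problems can arise only near the tail. They pass the tail on side $-\nu$, whereas the edges of the tail lie on side $\nu$. After that the probe follows its flight ray much faster than the pattern moves. The choice of the $r_e$ ensures that probes with a common tail are nested and leave one after the other.
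\end{proof}

\begin{lemma}\label{lem:complete}
Every admissible placement yields a 3-morph. If an admissible placement satisfies all bars, then there is a 2-morph.
\end{lemma}
\begin{proof}
We have $\nu\cdot b=\nu\cdot P_v=\nu\cdot P_w$. So either condition of Lemma~\ref{lem:step} can be met with $\theta_e=O(\delta)$, and both can be met at once if the bars are satisfied. In general we use two drawings $\Gamma_M$ that differ only in the values $\theta_e$. Between them each probe slides along the segment $g^-g^+$.
\end{proof}

We call a 3-morph from this proof a \emph{reference morph}. The next lemma concerns arbitrary 2-morphs, which need not resemble our construction.

\begin{lemma}\label{lem:sound}
Suppose that an admissible placement exists. In the middle drawing of any 2-morph the positions of the nodes satisfy all bars. Moreover, any two vertices have the same rotation as in a reference morph.
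\end{lemma}
\begin{proof}
Consider a bar, and measure angles from $d$ towards $\nu$. In the reference morph the vector $g-v$ starts at angle $-\pi$. During the first linear morph it enters the half-plane $\nu\cdot x<0$ and stays there. From then on it has a positive inner product with $d$. Since $O$ violates the bar, in $\Gamma_O$ we have $\nu\cdot(g-v)=\nu\cdot(w-v)\ge0$. So $g-v$ ends at an angle in $[0,\pi/2)$, and its rotation is at least $\pi$. Symmetrically, since $I$ violates the bar, the rotation of $g-w$ is at most $-\pi$.

By Lemma~\ref{lem:rot}, in a 2-morph both rotations lie in $(-2\pi,2\pi)$ and differ from those in the reference morph by the same multiple of $2\pi$. This multiple must be zero. As $G$ is connected, it is zero for all pairs of vertices.

In the middle drawing the angle of $g-v$ is less than $\pi$ away from its initial value $-\pi$, and less than $\pi$ away from its final value, which is non-negative. So it lies in $(-\pi,0)$, that is, $\nu\cdot(g-v)<0$. Symmetrically $\nu\cdot(g-w)>0$. Hence $\nu\cdot(v-w)>0$.
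\end{proof}

\section{Hardness for straight-line drawings}\label{sec:straight}

Let $\chi$ be given as in Section~\ref{sec:prelim}, with $m\ge3$. We represent each of the variables $x_i$ and $y_i$ by the value $h_v(0)$ of its own node $v\in V$, at its own site, and we require
\begin{equation}\label{eq:flat}
x_j-x_i\pm5(y_j-y_i)>0\qquad\text{for all }i<j.
\end{equation}
For a triple $i<j<k$ with $\chi(i,j,k)=\tau$ let
\[U_1=\bigl(x_i-x_j,\ \tau(y_i-y_j)\bigr),\qquad U_2=\bigl(x_k-x_j,\ \tau(y_k-y_j)\bigr).\]
Call a pair of vectors \emph{flat} if the first points to the left, the second points to the right, and both have slopes in $(-1/5,1/5)$. By~\eqref{eq:flat} the pair $(U_1,U_2)$ is flat. The triple has the correct orientation if and only if $\det(U_2,U_1)>0$.

\mypar{Turn gadgets}
For each triple we add a new site $(\alpha,0)$ with three nodes $p,q_1,q_2\in V$. Let $u_1=X_{q_1}-X_p$ and $u_2=X_{q_2}-X_p$. We require
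\begin{equation}\label{eq:cones}
\begin{aligned}
(1,1)\cdot(u_1-U_1)&>0,&\qquad-(1,2)\cdot(u_1-U_1)&>0,\\
(1,-2)\cdot(u_2-U_2)&>0,&-(1,-1)\cdot(u_2-U_2)&>0.
\end{aligned}
\end{equation}
Thus $u_1-U_1$ lies in the open cone spanned by $(2,-1)$ and $(1,-1)$, and $u_2-U_2$ lies in the open cone spanned by $(-2,-1)$ and $(-1,-1)$. These inequalities press $q_1$ and $q_2$ down onto $p$. The edge $q_1q_2$, which must stay above $p$, supplies the non-linear constraint.

Since $(1,-\mu)\cdot u_i=h_{q_i}(\alpha+\mu)-h_p(\alpha+\mu)$, the forms in~\eqref{eq:flat} and~\eqref{eq:cones} are sums of terms. We keep the terms on $q_1$ and $q_2$. Every other term is a combination of two terms on the same node with any two other values of $\beta$. We use this to make all values $\beta$ distinct, and for $p$ we choose them in $(\alpha-4,\alpha-3)$. Now we apply Lemmata~\ref{lem:rows} and~\ref{lem:layout}. The bars at the site have directions $(\mu,1)$. Node $q_1$ has an outgoing bar with $\mu=-1$ and an incoming bar with $\mu=-2$. Node $q_2$ has an outgoing bar with $\mu=2$ and an incoming bar with $\mu=1$. All bars at $p$ have $-4<\mu<-3$.

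The patterns of the gadget consist of a downward fork at $p$, the edge $q_1q_2$, and one foot at each $q_i$. The ray at the foot of $q_1$ has direction $(-5,2)$, and the ray at the foot of $q_2$ points down. We place $p$ at the origin and give every foot relative to its node.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
&q_1&q_2&\text{foot of }q_1&\text{foot of }q_2&\text{feet of }p\\\hline
\Pi_I&(-2,1)&(5,5)&(\frac3{10},-\frac15)&(0,-1)&(1,-\frac14),\ (2,-\frac25)\\
\Pi_M&u_1&u_2&(0,-1)&(0,-1)&(-\varepsilon,-1),\ (\varepsilon,-1)\\
\Pi_O&(-5,5)&(2,1)&(0,-1)&(-1,-\frac12)&(-\frac14,-1),\ (\frac14,-1)
\end{array}
\]

\begin{lemma}\label{lem:turn}
The patterns $\Pi_I$ and $\Pi_O$ are clear. If $(u_1,u_2)$ is flat, $\det(u_2,u_1)>0$, and $\varepsilon$ is small, then the linear morphs from $\Pi_I$ and from $\Pi_O$ to $\Pi_M$ maintain planarity.
\end{lemma}
\begin{proof}
\emph{(Sketch)} Node $p$ and all feet stay below the line through $q_1$ and $q_2$, and the parts attached to $q_1$, $p$, and $q_2$ keep disjoint $x$-ranges. The ray at the foot of $q_1$ runs between the flight rays of $q_1$ and $p$.
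\end{proof}

In the placements $I$ and $O$ we put the nodes $q_i$ as in the table, and we put the anchors and all other nodes of $V$ at the origin. Then all $x_i$ and $y_i$ are zero, and all forms in~\eqref{eq:flat} and~\eqref{eq:cones} are non-positive. By (R3) we can extend $I$ and $O$ such that they violate all bars. Any placement with $u_1=(-6,1)$ and $u_2=(6,1)$ in each gadget is admissible. Section~\ref{sec:polygon} now yields two drawings $\Gamma_I$ and $\Gamma_O$ of a cycle, together with a reference morph of polynomial bit size.

\begin{lemma}\label{lem:equiv}
There is a 2-morph if and only if $\chi$ has a realization. The values $x_i$ and $y_i$ in the middle drawing of any 2-morph form a realization.
\end{lemma}
\begin{proof}
Given a realization, we scale its $y$-coordinates down until~\eqref{eq:flat} holds. We put the anchors and all nodes $p$ at the origin, and the node of a variable with value $z$ at $(z,0)$. In each gadget we take $u_1=U_1+\varepsilon(3,-2)$ and $u_2=U_2+\varepsilon(-3,-2)$. Then~\eqref{eq:cones} holds, and for small $\varepsilon$ Lemma~\ref{lem:turn} applies. By (R2) and Lemma~\ref{lem:fork} this extends to an admissible placement that satisfies all bars. Lemma~\ref{lem:complete} gives a 2-morph.

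Conversely, consider a 2-morph. By Lemma~\ref{lem:sound} and (R1) its middle drawing satisfies~\eqref{eq:flat} and~\eqref{eq:cones}. Fix a gadget and let $\psi=\arctan(1/2)$. We follow the angles of $u_1$ and $u_2$ continuously, starting from $\pi-\psi$ and $\pi/4$ in $\Gamma_I$. Their difference is never $\pi$, as $p$ never lies on the edge $q_1q_2$. So it is always less than $\pi$.

Let $\varphi_1$ and $\varphi_2$ be the angles in the middle drawing. There we have $(1,2)\cdot u_1<(1,2)\cdot U_1<0$. Since $\varphi_1$ is less than $\pi$ away from $\pi-\psi$, it follows that $\varphi_1\in(\pi-\psi,2\pi-\psi)$. In the reference morph $u_2$ always points to the right, so by Lemma~\ref{lem:sound} its angle in $\Gamma_O$ is $\psi$. Since $\varphi_2$ is less than $\pi$ away from $\psi$ and $(1,-2)\cdot u_2>(1,-2)\cdot U_2>0$, it follows that $\varphi_2\in(\psi-\pi,\psi)$.

Assume for contradiction that $\det(U_2,U_1)\le0$. Consider the line through the origin parallel to $U_2-U_1$. Its slope lies in $(-1/5,1/5)$, so it has an angle $\varphi$ with $|\varphi|<\psi$. By assumption $U_1$ and $U_2$ lie on or below this line. The cones in~\eqref{eq:cones} point downwards with absolute slope at least $1/2$, so $u_1$ and $u_2$ lie strictly below it. Hence $\varphi_1>\varphi+\pi$ and $\varphi_2<\varphi$, contradicting $\varphi_1-\varphi_2<\pi$.
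\end{proof}

\begin{theorem}\label{thm:main}
Given two planar straight-line drawings of a graph and a number $k$ in unary, it is $\ER$-complete to decide whether they can be morphed into each other with $k$ linear morphs while maintaining planarity. This holds even if $k=2$, the graph is a cycle or a path, and a 3-morph is given.
\end{theorem}
\begin{proof}
For membership we use the coordinates of the intermediate drawings as variables. A linear morph that starts in a planar drawing maintains planarity if and only if at no time two vertices coincide or a vertex lies on a non-incident edge. For each pair this is a fixed first-order formula, and by Tarski's theorem it is equivalent to a fixed quantifier-free formula.

Hardness for cycles follows from Lemma~\ref{lem:equiv}. For paths we delete one stationary edge. The morphs that we constructed remain planar. The only properties of $G$ that we used for arbitrary 2-morphs are that it is connected and contains the edges $q_1q_2$.
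\end{proof}

One linear morph never suffices for our drawings, since $\Gamma_I$ would then be a middle drawing, and it violates the bars. So the optimum is two or three. In particular, it is $\ER$-hard to approximate the optimum within any factor less than $3/2$.

\begin{corollary}
There are pairs of simple polygons with $n$ vertices and coordinates of polynomial bit size such that every optimal morph with rational coordinates needs $2^{n^{\Omega(1)}}$ bits, while a morph with one additional linear morph needs only polynomially many bits.
\end{corollary}
\begin{proof}
Apply the construction to the order types of~\cite{GPS}. The values $x_i$ and $y_i$ are linear forms in the middle drawing with coefficients of polynomial bit size. So a middle drawing with $B$ bits yields an integer realization with $B\cdot m^{O(1)}$ bits, and $n=m^{O(1)}$. The reference morph has polynomial bit size.
\end{proof}

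\section{Hardness for orthogonal drawings}\label{sec:orth}

Now edges are polylines. As in~\cite{GSV}, between two linear morphs we may add or remove bends that do not change the shape of an edge, including coincident bends. Lemma~\ref{lem:rot} still applies, since we can reparametrize the edges between two linear morphs without moving any vertex.

We reduce from \textsc{3-Sat}, with three distinct variables in each clause. We use one node $v\in V$ to represent a number $z=h_v(0)$. For each Boolean variable $i$ we use a site $(\alpha,0)$ with two nodes $p_i,q_i\in V$, and we write $u_i=X_{q_i}-X_{p_i}=(a_i,b_i)$. We require
\begin{equation}\label{eq:sat}
z>0,\qquad-a_i-4z>0,\qquad\pm b_i\pm b_j\pm b_k+3z>0.
\end{equation}
There is one inequality of the second kind for each variable. There is one of the third kind for each clause, with the signs of its literals. Both $a_i$ and $b_i$ are linear functionals of $h_{q_i}-h_{p_i}$. So we can write all forms as sums of terms with distinct values $\beta$, which we choose in $(\alpha-1,\alpha)$ for $p_i$ and in $(\alpha,\alpha+1)$ for $q_i$. We apply Lemma~\ref{lem:rows}, but not Lemma~\ref{lem:layout}.

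In $I$ we take $z=-1$ and $u_i=(4,1)$, and in $O$ we take $z=-1$ and $u_i=(4,-1)$. All forms in~\eqref{eq:sat} are then non-positive, so both placements extend to violate all bars.

\mypar{Orthogonal patterns}
Every node has a single edge. It starts with a horizontal segment of length $1/4$, to the right in $\Pi_I$ and to the left in $\Pi_O$, and continues as a vertical ray away from the strip $0\le y\le1$. These patterns are clear. At a site with one node we obtain $\Pi_M$ by shrinking the horizontal segment to length zero.

\begin{lemma}\label{lem:switch}
For $u_i=(-5,2)$ and for $u_i=(-5,-2)$ there is a pattern $\Pi_M$ such that the linear morphs from $\Pi_I$ to $\Pi_M$ and from $\Pi_M$ to $\Pi_O$ maintain planarity and orthogonality. In both cases the angle of $u_i$ changes continuously from $\arctan(1/4)$ to $-\arctan(1/4)$.
\end{lemma}
\begin{proof}
Let $p_i$ be the origin and $u_i=(-5,2)$. In $\Pi_M$ the edge of $p_i$ points straight down, and the edge of $q_i$ runs to $(1,2)$ and then down. During the first linear morph the horizontal segment of $q_i$ stays above the edge of $p_i$, and its ray stays to the right of that edge.

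In the second linear morph the edge of $q_i$ has three bends $c_1,c_2,c_3$. They move from $(-5,2)$, $(-5,2)$, $(1,2)$ to $(\frac{15}4,-1)$, $(\frac{15}4,-\frac54)$, $(\frac{15}4,-\frac54)$. So the edge runs left, down, right, and down. Its first three segments lie weakly above and to the right of $c_2$, and its ray lies in $x>0$. Bend $c_2$ has $y>0$ for $t\le3/5$ and $x>0$ for $t\ge3/5$. Hence the edge avoids the quadrant $x,y\le0$, which contains the edge of $p_i$. The vector $u_i$ never points straight to the left, which gives the claim on its angle.

The other case follows by reflecting the $x$-axis, exchanging $p_i$ and $q_i$, and reversing time.
\end{proof}

We place the patterns at their sites as in Section~\ref{sec:polygon}. We cut their rays at the lines $y=-1$ and $y=2$ and connect consecutive cut points by horizontal edges. We extend these two paths to the ends of a stationary vertical edge far to the left. The result is an orthogonal drawing of a tree. For each bar we add its probe as an isolated vertex, with the same positions as before and with the midpoint of the bar as its base.

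The proof of Lemma~\ref{lem:step} shows that a probe avoids the pattern at its tail during the first linear morph, and it stays far from the rest of the tree. The last linear morph is symmetric. Two probes collide only if their difference vectors in two consecutive drawings are opposite or zero. The probes have distinct positions in $\Gamma_I$ and in $\Gamma_O$, so a small generic perturbation of their intermediate positions prevents this. Hence Lemma~\ref{lem:complete} holds, with morphs that also maintain orthogonality.

Lemma~\ref{lem:sound} holds as well. The pairs $(g,v)$ and $(g,w)$ belong to the same two components, which is all we needed to show that the bars are satisfied. The ends of the stationary edge have rotation zero in any 2-morph. So by Lemma~\ref{lem:rot} any two vertices of the tree have the same rotation as in the reference morph.

\begin{theorem}\label{thm:orth}
It is NP-hard to decide whether two planar orthogonal drawings of a forest can be morphed into each other with two linear morphs while maintaining planarity and orthogonality. This holds whether or not the morph must have linear complexity, and also if it need not maintain orthogonality.
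\end{theorem}
\begin{proof}
Given a satisfying assignment, take $z=1$, and take $u_i=(-5,2)$ for true variables and $u_i=(-5,-2)$ for false variables. Then~\eqref{eq:sat} holds. By (R2) and Lemma~\ref{lem:switch} we obtain a 2-morph that maintains orthogonality and has at most three bends per edge.

Conversely, consider any 2-morph, with arbitrary polylines. Its middle drawing satisfies~\eqref{eq:sat}. There the angle of $u_i$ is less than $\pi$ away from both $\arctan(1/4)$ and $-\arctan(1/4)$. Since $a_i<-4z<0$, this implies $|b_i|>|a_i|/4>z$. Let variable $i$ be true if $b_i>0$. A clause with three false literals would have $\pm b_i\pm b_j\pm b_k<-3z$, contradicting~\eqref{eq:sat}.
\end{proof}

\appendix
\section{Omitted proofs}

\noindent{\bf Lemma~\ref{lem:step}.}
\emph{If $\nu\cdot(\Gamma_M(v)-\Gamma_M(g))>0$ for every bar, then the linear morph from $\Gamma_I$ to $\Gamma_M$ maintains planarity. If $\nu\cdot(\Gamma_M(g)-\Gamma_M(w))>0$ for every bar, then so does the linear morph from $\Gamma_M$ to $\Gamma_O$.}

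\begin{proof}
The two claims are symmetric under reversing time and all bars, so we prove the first. For a bar $e$ let $T_e(t)$ be the triangle $g^-gg^+$ at time $t$. It contains both edges of the probe.

Triangle $T_e(t)$ stays within distance $O(\eta)$ of the first half of $e$. The edges from $g^\pm$ to the ports stay on the stalk of the base. A pattern and its edges to the ports stay within distance $O(\delta)$ of the stalks of its site. The stationary polylines, the stalks of different bases and sites, and the first halves meet only at ports, bases, and tails. At a port the two incident edges form an angle $\Omega(1)$. So it suffices to consider parts that belong to a common base or a common site.

At a base the first port, $g^-$, $g^+$, and the second port always lie in this order on the line $b+\mathbb R\nu$. The probe is off this line for $t<1$ and lies between $g^-$ and $g^+$ for $t=1$. At a site the pattern remains planar by admissibility. The cut points of parallel rays keep their order, so the edges to their ports do not cross.

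It remains to separate $T_e(t)$ from the pattern at its tail $v$, and from the triangles of the other bars that leave this site. Let $a=\Gamma_I(v)$, and write $b=P_v+\lambda d$. Let $C_e$ be the closed cone with apex $a$, axis $d$, and a small opening angle. By (C1), and since the flight rays differ in direction from each other and from the rays of the pattern, we can choose an angle $\Omega(1)$ with the following properties.
\begin{itemize}
\item Every $x\in C_e$ has distance $\Omega(|x-a|)$ from the pattern in $\Gamma_I$.
\item Cones of the same node meet only in their apex. Cones of different nodes of the site have distance $\Omega(\delta)$.
\item If $e$ precedes $e'$ at $v$, then $\nu_e\cdot(x-a)=\Omega(|x-a|)$ for all $x\in C_{e'}$.
\end{itemize}
At time $t$ we have
\[g=a+\bigl(\lambda t-(1-t)r_e\bigr)d+O(\delta t),\qquad g^\pm=a+\lambda d+O(\eta).\]
Let $t_e=2r_e/\lambda$. Call a point \emph{far} for $e$ at time $t$ if it lies in $C_e\setminus\{a\}$ at distance $\Omega(t)$ from $a$. If $t\ge t_e$, then all of $T_e(t)$ is far. If $t<t_e$, then $g$ is within distance $O(r_e)$ of $a$. So all of $T_e(t)$ is far except for its part in a disk $D_e$ of radius $O(r_e)$ around $a$.

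For $t<t_e$ we also have
\begin{equation}\label{eq:side}
\nu\cdot(x-v(t))\le0\qquad\text{for all }x\in T_e(t),
\end{equation}
where $v(t)$ is the current position of $v$, with equality only for the probe at time zero. Indeed, $\nu\cdot(g-v(t))=t\,\nu\cdot(\Gamma_M(g)-\Gamma_M(v))$, and $\nu\cdot(g^\pm-v(t))=-\Omega(\eta)$.

\emph{A triangle and the pattern.} By time $t$ every point of the pattern has moved by $O(\delta t)$, so the pattern contains no far point. For $t<t_e$ the disk $D_e$ meets the pattern only in $v$ and its edges, because $r_e\le\eta^2\delta$. By (C2) these edges still lie in the half-plane $\nu\cdot(x-v(t))>0$, apart from $v(t)$ itself. The probe does not start at $v$, so by~\eqref{eq:side} they avoid $T_e(t)$.

\emph{Two triangles.} If $e$ and $e'$ have different tails at the site, then $C_e\cup D_e$ and $C_{e'}\cup D_{e'}$ are disjoint. So let $e$ precede $e'$ at $v$, which implies $r_{e'}\le\eta^2r_e$. For $t\ge t_e$ both triangles consist of far points in different cones. For $t<t_e$ every far point $x$ for $e'$ satisfies $\nu_e\cdot(x-v(t))>0$, since $v(t)=a+O(\delta t)$. By~\eqref{eq:side} it is not in $T_e(t)$.

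Only the points of $D_{e'}$ at times $t<t_{e'}$ remain. At these times the probe of $e$ lies at $a-r_ed+O(r_{e'})$. Write a point of $T_e(t)$ as a convex combination with total weight $\omega$ on $g^-$ and $g^+$. If $\omega$ is less than a small multiple of $r_e$, then the point lies at distance $\Omega(r_e)$ behind $a$. Otherwise it is displaced from $a$ by $\Omega(\eta r_e)$ in direction $-\nu_e$. In both cases it lies outside $D_{e'}$, whose radius is $O(\eta^2r_e)$.
\end{proof}

\bigskip\noindent{\bf Lemma~\ref{lem:turn}.}
\emph{The patterns $\Pi_I$ and $\Pi_O$ are clear. If $(u_1,u_2)$ is flat, $\det(u_2,u_1)>0$, and $\varepsilon$ is small, then the linear morphs from $\Pi_I$ and from $\Pi_O$ to $\Pi_M$ maintain planarity.}

\begin{proof}
Let $\ell(x,y)=2x+5y$. This function is constant along the ray at the foot of $q_1$, where it has the value $3/5$ in $\Pi_I$ and the value $10$ in $\Pi_O$.

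\emph{Clearness.} Apart from their start, the flight rays of $p$ lie in the region where $x<0<y$ and $\ell<0$. In both patterns every point with $x<0<y$ has $\ell>0$. The flight ray of $q_1$ lies to the left of $q_1$ and has $\ell\ge1$ in $\Pi_I$ and $\ell\ge15$ in $\Pi_O$. The only part of the pattern to the left of $q_1$ is the ray at its foot. The flight ray of $q_2$ lies to the right of the whole pattern. This proves (C1).

In $\Pi_I$ the pushes at $p$, $q_1$, and $q_2$ are $(1,-\mu)$, $(1,1)$, and $(1,-2)$. In $\Pi_O$ they are $(-1,\mu)$, $(-1,-2)$, and $(-1,1)$. Here $-4<\mu<-3$. The edge from $q_1$ to $q_2$ is $(7,4)$ in $\Pi_I$ and $(7,-4)$ in $\Pi_O$. Together with the feet in the table this gives (C2). Condition (C3) follows from Lemma~\ref{lem:rows}.

\emph{Planarity.} Consider either linear morph, and keep $p$ at the origin. The determinant of two linearly moving vectors stays positive if it is positive for all four combinations of their initial and final values. This applies to $\det(u_2,u_1)$, by flatness. So $p$ stays strictly below the line through $q_1$ and $q_2$. It also applies to $\det(F,u_2-u_1)$ for the offset $F=(F_x,F_y)$ of each foot from its node. Indeed, in $\Pi_M$ the vector $u_2-u_1$ has a slope in $(-1/5,1/5)$, all offsets satisfy $|F_x|\le-5F_y$, and the combinations with $(7,\pm4)$ can be read off from the table. Hence the fork, the edges to the feet of $q_1$ and $q_2$, and the downward ray of $q_2$ lie below that line, apart from $q_1$ and $q_2$ themselves.

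The fork remains a fork for small $\varepsilon$. In all three patterns $q_1$ and its foot lie strictly to the left of $p$ and its feet, and $q_2$ and its foot lie strictly to the right of them. So this holds at all times, and the three parts are disjoint.

The ray at the foot of $q_1$ runs to the left, so it can meet only the edges of $q_1$. At all times $\ell$ is smaller at the foot than at $q_1$, so the ray meets the edge to the foot only in the foot. In the morph from $\Pi_I$ the function $\ell$ increases from $q_1$ to $q_2$, so the ray misses the edge $q_1q_2$. In the morph from $\Pi_O$ the foot stays directly below $q_1$, so the ray again misses this edge.
\end{proof}

\end{document}
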